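# Local algorithms for intrinsic volumes are biased: a short proof by shearing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Svane proved that every local digital algorithm for the intrinsic volume $V_q$, $1\le q\le d-1$, is asymptotically biased on almost all convex polytopes in $\mathbb R^d$ if $d-q$ is odd, and on a set of positive measure if $d-q$ is even. We give a short proof that yields "almost all" in both cases. When a polytope is sheared, the mean of the estimator is described by boundedly many polynomials in the shear parameter, whereas $V_q$ is analytic and not a polynomial. An appendix gives short proofs of Svane's three companion theorems.

## 1. Setting and result

Let $d\ge2$, let $\mathbb L\subset\mathbb R^d$ be a lattice, and let $C\subset\mathbb L$ be a finite window, such as an $n\times\dots\times n$ block. A *local algorithm* assigns a real weight $w_a(S)$ to each grid width $a>0$ and each $S\subseteq C$, with $w_a(\emptyset)=0$. Its output on a compact set $X$ is
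$$\hat V_a(X)=\sum_{x\in a\mathbb L}w_a(\{z\in C: x+az\in X\}).$$
This includes all the local estimators for intrinsic volumes defined in [1, §2.4]. We assume no symmetry of the weights and no regularity in $a$.

If the grid is translated uniformly at random, the mean output is
$$E_a(X)=\frac1{a^d\det\mathbb L}\int_{\mathbb R^d}w_a(\{z\in C: x+az\in X\})\,dx. \tag{1}$$
Fix $q$. Call a convex body $X$ *good* if $E_a(X)\to V_q(X)$ as $a\to0$. Otherwise the algorithm is *asymptotically biased* at $X$. The algorithm is *multigrid convergent* on a class of sets if $\hat V_a(X)\to V_q(X)$ for every $X$ in the class.

Let $\mathcal P^d$ be the space of convex polytopes with nonempty interior, with the Hausdorff metric. A polytope with exactly $N$ facets has the form
$$P=\{x:\langle u_i,x\rangle\le t_i,\ i=1,\dots,N\},$$
and the parameters $(u_i,t_i)_{i\le N}$ of such polytopes form an open set $\mathcal U_N\subset(S^{d-1}\times\mathbb R)^N$. Give $\mathcal U_N$ the product $\mu_N$ of spherical and Lebesgue measures. Svane's measure $\nu$ on $\mathcal P^d$ is the sum over $N$ of the images of the $\mu_N$.

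Throughout, $A_s$ is the shear
$$A_sx=x+s\,x_d\,e_1\qquad(s\in\mathbb R).$$
It satisfies $\det A_s=1$ and $A_sA_{s'}=A_{s+s'}$.

**Theorem 1.** *Let $1\le q\le d-1$, and take any local algorithm.*

*(a) For every $P\in\mathcal P^d$, each bounded interval contains only finitely many $s$ for which $A_sP$ is good.*

*(b) The algorithm is asymptotically biased at $\nu$-almost every $P\in\mathcal P^d$.*

*(c) The algorithm is not multigrid convergent on $\mathcal P^d$.*

### Previous results

Tajine and Daurat [2] showed that local length estimators in the plane fail on segments of almost every slope. For $2\times\dots\times2$ windows, Ziegel and Kiderlen [3] treated surface area in $\mathbb R^3$, and Kampf [4] treated $q\le d-2$ on finite unions of polytopes.

The best previous general result is Svane's main theorem [1, Theorem 1.1]. It gives (c), gives (b) for odd $d-q$, and gives bias on a set of positive measure for even $d-q$. I know of no other proof of it. Her proof [1, §§3.1–3.4] uses:

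- the isotopy classes of simple polytopes;
- explicit formulas for the volumes of faces and of hit-or-miss transforms;
- a reduction from arbitrary weights to homogeneous weights;
- Schläfli's formula for external angles;
- a comparison of coefficients after deforming the facet normals, with a separate argument for each parity of $d-q$.

### What is new

The proof in Section 2 needs none of these steps and never computes the limit of the estimator. It also gives more. Part (a) is new and applies to every polytope, simple or not. Part (b) for even $d-q$ confirms the expectation stated at the end of [1, §3.4].

The proof builds on earlier ideas. The contrast between a piecewise affine function of the slope $s$ and $\sqrt{1+s^2}$ underlies the planar result [2]. Polynomiality of volumes and analytic continuation both appear in [1]. The new idea is to restrict attention to a single shear orbit, where counting and a growth estimate replace the calculations.

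### Standard facts used

Every polytope can be triangulated without new vertices. The functional $V_q$ is continuous, monotone and motion invariant. On an orthogonal box it is the $q$-th elementary symmetric function of the side lengths. *Kubota's formula* says that $V_q(K)$ is a positive constant times the mean volume of the orthogonal projection of $K$ onto a uniformly random $q$-dimensional subspace. See [5] for these properties of $V_q$.

## 2. Proof of Theorem 1

Fix $P=\{x:\langle u_i,x\rangle\le t_i,\ i\le N\}\in\mathcal P^d$ and put $f(s)=V_q(A_sP)$.

**Lemma 1.** *There is an integer $M$ with the following property. For each $a>0$ there are polynomials $p_{a,1},\dots,p_{a,M}$ of degree at most $d$ such that*
$$E_a(A_sP)\in\{p_{a,1}(s),\dots,p_{a,M}(s)\}\qquad\text{for all }s\in\mathbb R.$$

*Proof.* Fix $a$. Substituting $x=A_sy$ in (1) gives
$$E_a(A_sP)=\frac1{a^d\det\mathbb L}\int w_a(\{z\in C: y+aA_{-s}z\in P\})\,dy .$$
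The integrand is constant on each open cell cut out by the hyperplanes
$$\langle u_i,y\rangle=t_i-a\langle u_i,A_{-s}z\rangle\qquad(i\le N,\ z\in C).$$
It vanishes on the unbounded cells, because $w_a(\emptyset)=0$.

The normals of these hyperplanes are fixed, and the right-hand sides are affine in $s$. So any $d$ of them with linearly independent normals meet in a point that depends affinely on $s$. List these points, one for each such choice, as $v_1(s),\dots,v_\ell(s)$. The number $\ell$ does not depend on $a$. For each $(d+1)$-element set $J\subseteq\{1,\dots,\ell\}$, the signed volume $D_J(s)$ of the simplex with vertices $(v_j(s))_{j\in J}$ is a polynomial of degree at most $d$.

For a given $s$, every vertex of a bounded cell is one of the $v_j(s)$. Triangulating each bounded cell without new vertices gives
$$E_a(A_sP)=\frac1{a^d\det\mathbb L}\sum_J\lambda_JD_J(s),\qquad\lambda_J\in\{\pm w_a(S):S\subseteq C\},$$
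where unused simplices get the coefficient $w_a(\emptyset)=0$. There are at most $M=2^{(|C|+1)\binom{\ell}{d+1}}$ choices of the vector $(\lambda_J)$, and each choice gives one polynomial. ∎

**Lemma 2.** *The function $f$ is real analytic on $\mathbb R$ and is not a polynomial.*

*Proof.* We use the Gaussian form of Kubota's formula, due to Tsirelson [6]:
$$V_q(K)=\kappa\int_{\mathbb R^{q\times d}}\operatorname{vol}_q(GK)\,e^{-\|G\|^2}\,dG .$$
Here $\kappa>0$ is a constant and $\|G\|^2$ is the sum of the squared entries of $G$. To derive it, note that $\operatorname{vol}_q(GK)$ is $\sqrt{\det GG^T}$ times the volume of the projection of $K$ onto the row space of $G$. That space is uniformly distributed under the finite, rotation invariant measure $\sqrt{\det GG^T}\,e^{-\|G\|^2}dG$.

Take $K=A_sP$ and substitute $H=GA_s$, which preserves Lebesgue measure. If $H$ has columns $h_1,\dots,h_d$, then $G$ has columns $h_1,\dots,h_{d-1},h_d-sh_1$. Hence
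$$f(s)=\kappa\int\operatorname{vol}_q(HP)\,\exp\big(-\|H\|^2+2s\langle h_1,h_d\rangle-s^2|h_1|^2\big)\,dH .$$
For complex $|s|<\frac12$, the integrand is holomorphic in $s$ and is bounded by a constant times $\|H\|^qe^{-\|H\|^2/4}$. So $f$ is analytic near $0$. Replacing $P$ by $A_{s_0}P$ shows that it is analytic near any real $s_0$.

The polytope $A_sP$ lies in a box with one side $O(1+|s|)$ and all other sides $O(1)$. Thus $f(s)=O(1+|s|)$.

On the other hand, $P$ contains a $q$-dimensional cube with edges $\varepsilon e_{d-q+1},\dots,\varepsilon e_d$ for some $\varepsilon>0$. Since $1\le q\le d-1$, this list includes $\varepsilon e_d$ and excludes $\varepsilon e_1$. The sheared cube is therefore an orthogonal box of $q$-volume $\varepsilon^q\sqrt{1+s^2}$, and so $f(s)\ge\varepsilon^q\sqrt{1+s^2}$.

A polynomial that is $O(1+|s|)$ is affine, and an affine function cannot tend to $+\infty$ in both directions. ∎

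**Proof of (a).** Suppose $s_1,s_2,\dots$ are distinct points of a bounded interval and every $A_{s_j}P$ is good. By Lemma 1, choose $k(a,j)\in\{1,\dots,M\}$ with
$$E_a(A_{s_j}P)=p_{a,k(a,j)}(s_j).$$
A diagonal argument gives a sequence $a_n\to0$ along which $k(a_n,j)$ is eventually constant for each $j$. Infinitely many $j$ have the same eventual value $k$. For these $j$,
$$p_{a_n,k}(s_j)\to f(s_j).$$
Lagrange interpolation at $d+1$ of these points shows that $p_{a_n,k}$ converges pointwise on $\mathbb R$ to a polynomial $p$. Thus $f=p$ on a bounded infinite set. By analyticity $f=p$ everywhere, contradicting Lemma 2. ∎

**Proof of (b).** The function $E_a$ is continuous on $\mathcal P^d$, by dominated convergence in (1). So the set of good polytopes,
$$\bigcap_{k\ge1}\ \bigcup_{n\ge1}\ \bigcap_{0<a<1/n}\{|E_a-V_q|\le1/k\},$$
is Borel, because the innermost intersection is closed. Let $Z$ be its preimage in $\mathcal U_N$.

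The shear $A_s$ acts on $\mathcal U_N$ by the diffeomorphism $\Phi_s$ that sends each $(u_i,t_i)$ to $(A_{-s}^Tu_i,t_i)/|A_{-s}^Tu_i|$. By (a), the set $\{s:\Phi_s\omega\in Z\}$ is countable for every $\omega\in\mathcal U_N$. Fubini's theorem gives
$$\int_{\mathbb R}\mu_N(\Phi_s^{-1}Z)\,ds=0.$$
So $\Phi_s^{-1}Z$ is null for some $s$. Diffeomorphisms preserve null sets, so $\mu_N(Z)=0$. Now sum over $N$. ∎

**Proof of (c).** It suffices to show that if a convex body $X$ is not good, then $\hat V_a(X+y)\not\to V_q(X)$ for some $y$. The argument is a Baire category version of one in [1, §2.2].

Choose $\varepsilon>0$ and $a_n\to0$ with $|E_{a_n}(X)-V_q(X)|>\varepsilon$. The function $y\mapsto\hat V_{a_n}(X+y)$ is $a_n\mathbb L$-periodic with mean $E_{a_n}(X)$. It is locally constant outside the closed null set $a_n\mathbb L-\partial X$. Hence it differs from $V_q(X)$ by more than $\varepsilon$ on a nonempty open $a_n\mathbb L$-periodic set $O_n$.

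Each union $\bigcup_{n\ge k}O_n$ is open and dense. By Baire's theorem, some $y$ lies in infinitely many $O_n$. ∎

This completes the proof of the main theorem.

## Appendix. The companion theorems

Svane also proves three further non-existence theorems [1, Theorems 1.2–1.4]. We reprove them here. They are not needed for Theorem 1. In each case, failure of multigrid convergence follows from the proof of (c).

Write $X\ominus T=\{x:x+T\subseteq X\}$. Define $c_S(a)$ recursively by
$$w_a(T)=a^d\det\mathbb L\sum_{\emptyset\ne S\subseteq T}c_S(a)\qquad(T\subseteq C).$$
Then (1) takes the standard inclusion–exclusion form (compare [7, §3])
$$E_a(X)=\sum_{\emptyset\ne S\subseteq C}c_S(a)\operatorname{vol}_d(X\ominus aS). \tag{2}$$

### A. The Euler characteristic and the 100% bound

**Theorem 2** ([1, Theorems 1.2 and 1.3]). *For $0\le q\le d-2$, every local algorithm satisfies*
$$\rho:=\sup_{P\in\mathcal P^d}\ \limsup_{a\to0}\frac{|E_a(P)-V_q(P)|}{V_q(P)}\ \ge1 .$$
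*In particular, no local algorithm for $V_0$ is asymptotically unbiased on $\mathcal P^d$.*

*Proof.* As in [1], which follows [4] in using prisms, we test on prisms over thin parallelograms.

Choose orthonormal coordinates in which the points of $C$ have distinct first coordinates. Put $b_S(u)=\max_{z,z'\in S}\langle u,z-z'\rangle$. Then there is $\delta>0$ such that every $b_S(e_1+se_2)$ is affine in $s\in[-\delta,\delta]$.

For $\tau>0$ and $0<|s|\le\delta$, let
$$P_s=\{x:\ 0\le x_1\le\tau,\ \ 0\le x_1+sx_2\le\tau,\ \ 0\le x_j\le1\ \ (j\ge3)\}.$$
For $a$ small in terms of $\tau$,
$$|s|\operatorname{vol}_d(P_s\ominus aS)=\big(\tau-ab_S(e_1)\big)\big(\tau-ab_S(e_1+se_2)\big)\prod_{j\ge3}\big(1-ab_S(e_j)\big).$$
By (2), $|s|E_a(P_s)$ is therefore a single affine function of $s$, for both signs of $s$. For $0<\varepsilon<1$ this gives
$$2\varepsilon\,E_a(P_{\varepsilon\delta})=(1+\varepsilon)E_a(P_\delta)+(1-\varepsilon)E_a(P_{-\delta}).$$

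As $\tau\to0$, all three polytopes tend to $\{0\}^2\times[0,1]^{d-2}$, whose $V_q$ is $\binom{d-2}q>0$. Suppose $\rho<1$. Letting $a\to0$ and then $\tau\to0$ gives $\varepsilon(1+\rho)\ge1-\rho$, which is false for small $\varepsilon$. ∎

### B. Regular sets

A set $X$ is *$r$-regular* if each boundary point lies in two closed balls of radius $r$, one contained in $X$ and one whose interior misses $X$.

**Theorem 3** ([1, Theorem 1.4]). *Let $q\ge1$ and $m:=d-q\in\{1,2\}$. Suppose the weights are homogeneous, meaning $w_a=a^qw_1$. Then for every $r>0$, some $r$-regular convex body is not good.*

*Proof.* Suppose all are good. Let $B^d$ be the unit ball, and put
$$Q_t=\{0\}^m\times[0,t_1]\times\dots\times[0,t_q],\qquad X_t=B^d+Q_t .$$
The body $A_sX_t$ is the sum of an ellipsoid and a box, so its large dilates are $r$-regular. Since $E_a(\lambda X)=\lambda^qE_{a/\lambda}(X)$, every $A_sX_t$ is good. We apply the mixed difference
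$$\Delta F=\sum_{t\in\{1,2\}^q}(-1)^{t_1+\dots+t_q}F(t)$$
to both sides of $E_a(A_sX_t)\to V_q(A_sX_t)$.

*The true value.* By Minkowski's theorem on mixed volumes [5, §5.1], $V_q(\lambda A_sB^d+A_sQ_t)$ is a homogeneous polynomial of degree $q$ in $\lambda,t_1,\dots,t_q\ge0$. The operator $\Delta$ extracts the coefficient of $t_1\cdots t_q$. Setting $\lambda=0$ shows that this coefficient is $\sqrt{1+s^2}$.

*The estimator.* Let $T\subset[-\frac12,\frac12]^d$ be finite and nonempty. Raising $t_q$ from $1$ to $2$ cuts $X_t\ominus T$ at $x_d=\frac12$ and inserts a cylinder of length $1$. Its base is $X_t'\ominus T'$, where primes denote deletion of the last coordinate. Repeating this $q$ times gives
$$\Delta\operatorname{vol}_d(X_t\ominus T)=\operatorname{vol}_m(B^m\ominus\Pi T),$$
where $\Pi$ keeps the first $m$ coordinates. Take $T=aA_{-s}S$ and put $K_{S,s}=\operatorname{conv}(\Pi A_{-s}S)$. Then (2) gives
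$$\sqrt{1+s^2}=\lim_{a\to0}a^{-m}\sum_Sc_S(1)\operatorname{vol}_m(B^m\ominus aK_{S,s}). \tag{3}$$

*An expansion.* For every nonempty polytope $K\subset\mathbb R^m$,
$$\operatorname{vol}_m(B^m\ominus aK)=(\text{a polynomial in $a$ of degree}<m)+(-a)^m\operatorname{vol}_m(K)+o(a^m). \tag{4}$$
This is clear for $m=1$. For $m=2$, let $u=(\cos\theta,\sin\theta)$, $u'=du/d\theta$ and $h(\theta)=\max_{z\in K}\langle z,u\rangle$. For small $a$, the radial function of $B^2\ominus aK$ is
$$R_a(\theta)=\min_{z\text{ a vertex of }K}\Big(\sqrt{1-a^2\langle z,u'\rangle^2}-a\langle z,u\rangle\Big).$$
The quotient $(R_a-1+ah)/a^2$ is uniformly bounded. It tends to $-h'^2/2$ whenever a single vertex attains $h(\theta)$, which holds for all but finitely many $\theta$. By dominated convergence,
$$\frac12\int_0^{2\pi}R_a^2=\pi-a\int_0^{2\pi}h+\frac{a^2}2\int_0^{2\pi}(h^2-h'^2)+o(a^2).$$
The classical formula $\operatorname{vol}_2(K)=\frac12\int_0^{2\pi}(h^2-h'^2)$ now gives (4).

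*Conclusion.* Insert (4) into (3). The limit is finite, so the negative powers of $a$ cancel, leaving
$$\sqrt{1+s^2}=(-1)^m\sum_Sc_S(1)\operatorname{vol}_m(K_{S,s})\qquad(s\in\mathbb R).$$
Only the first coordinate of each point $\Pi A_{-s}z$ depends on $s$, and it does so affinely. Triangulating as in Lemma 1 shows that the right side is always the value of one of finitely many affine functions of $s$. Each of these agrees with $\sqrt{1+s^2}$ at no more than two points, a contradiction. ∎
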